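\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}

\title[Boltzmann near local Maxwellians in the full range]{Distributional solutions to the Cauchy Boltzmann problem near local Maxwellians for the full range of potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q20, 76P05, 35B35, 35B40}
\keywords{Boltzmann equation, very soft potentials, traveling Maxwellians, nonlinear stability}

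\begin{abstract}
We prove the global nonlinear stability of the local Maxwellians $C_0\exp(-\alpha|x-tv|^2-\beta|v|^2)$ for the Boltzmann equation in $\R^n$ with kernel $|u|^{-\lambda}b$, where $b$ is integrable, in the full range $-1\le\lambda<n$. The mass is arbitrary, possibly infinite, and the perturbation is only assumed to be small in a weighted $L^\infty$ norm. For very soft potentials, $n-1\le\lambda<n$, the collision frequency is not integrable in time. In this range we also prove that the solution approaches a freely transported state that is Gaussian in $x$ for every velocity, and that the stability estimate is false if the Gaussian decay of the weight in $v$ is weakened.
\end{abstract}

\maketitle

\section{Introduction}

This work concerns a gas that expands in the whole space and is initially close to local equilibrium. In dimension $n\ge2$ we look for a function $f(t,x,v)\ge0$, prescribed at a time $t_0$, such that
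\begin{equation}\label{BE}
\partial_tf+v\cdot\nabla_xf=Q(f,f)\quad\mbox{in }(t_0,\infty)\times\R^{2n}.
\end{equation}
The collision operator is
\[
Q(f,g)=\int_{\R^n}\int_{S^{n-1}}\big(f'g'_*-fg_*\big)\,B\,d\sigma\,dv_*,\qquad B=|u|^{-\lambda}\,b(\hat u\cdot\sigma).
\]
Here $u=v-v_*$ and $\hat u=u/|u|$. Primes and stars denote evaluation at $v_*$, $v'=v-(u\cdot\sigma)\sigma$ and $v'_*=v_*+(u\cdot\sigma)\sigma$. Equation \eqref{BE} has the explicit solutions
\begin{equation}\label{LM}
M(t,x,v)=C_0\exp\big(-\alpha|x-tv|^2-\beta|v|^2\big),\qquad C_0,\alpha>0,\quad\beta\ge0,
\end{equation}
called local or traveling Maxwellians. Their mass is infinite when $\beta=0$.

Global solutions near vacuum go back to Illner and Shinbrot \cite{IS}, who used the iteration of Kaniel and Shinbrot \cite{KS}. Near a local Maxwellian they were constructed by Toscani \cite{To}, Goudon \cite{Go} and Mischler and Perthame \cite{MP}; see \cite{PT} for hard spheres. Alonso and Gamba \cite[Theorem 3.1]{AG} treated any amplitude $C_0$ and any integrable $b$ for $0\le\lambda<n-1$, with data lying between two Maxwellians close to $M$. Bardos, Gamba, Golse and Levermore \cite{BGGL} developed a scattering theory for $-1\le\lambda<n-1$ near Maxwellians of small mass, possibly rotating, and announced extensions without the smallness condition. He and Li \cite{HL} proved stability without angular cutoff for $n=3$ and $0<\lambda<2$.

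All these results need $\lambda<n-1$. The reason is that the collision frequency of $M$ decays like $t^{\lambda-n}$, so that for $\lambda\ge n-1$ every particle collides infinitely often. The full soft potential range is mentioned as an open problem in \cite{AG}, and very soft potentials are listed as open near vacuum in \cite{HLPZ}. The closest results that we know in this strongly collisional regime concern the Landau equation. Chaturvedi and Luk \cite{CL} proved the \emph{linear} stability of \eqref{LM} for the Coulomb potential, and left the nonlinear problem open. Li \cite{Li} constructed global solutions near vacuum for a class of data analytic in velocity, and showed that they thermalize along each ray $x/t=\mathrm{const}$.

We prove nonlinear stability in the whole range $-1\le\lambda<n$. Let $C_0>0$ be arbitrary and let $0<\alpha'<\alpha$. If a nonnegative datum satisfies
\begin{equation}\label{main}
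|f-M|\le\epsilon\,\exp\big(-\alpha'|x-tv|^2-\beta'|v|^2\big)
\end{equation}
at $t=t_0$ with $\epsilon$ small, then there is a unique global solution, and it satisfies \eqref{main} for all times with $\epsilon$ replaced by $C_*\epsilon$. No regularity is required. If $\beta=0$ we take $\beta'=0$ and $t_0>0$. If $\beta>0$, the exponent $\beta'$ is any number in $(0,\beta)$ when $\lambda<n-1$ (Theorem \ref{T1}), and $\beta'=\beta$ when $\lambda\ge n-1$ (Theorem \ref{T2}). This change at $\lambda=n-1$ is necessary: in the very soft range the statement is false for every $\beta'\in(0,\beta)$ (Theorem \ref{T3}). We do not treat rotating Maxwellians. Nor do we decide global existence, without uniform Maxwellian bounds, for general small data when $\lambda\ge n-1$; see the last remark of the paper.

The paper is organized as follows. Section 2 contains the range $\lambda<n-1$. The argument is short, and its new content is the case of hard potentials with large or infinite mass. Section 3 gives estimates for the linearized equation that are uniform in the mean free path. They use a splitting of the linearized operator in the manner of Caflisch \cite{Ca} and Gualdani, Mischler and Mouhot \cite{GMM}, and the iterated Duhamel formula of Vidav \cite{Vi} and Guo \cite{Gu}.

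Section 4 contains the main result, for very soft potentials. We use the variables $x/t$ and $tv-x$, as in \cite{Li}; a related scaling appears in \cite{HL}. The set of rays that can still influence a given ray has width about $1/t$, while the number of collisions grows only like $t^{\lambda-n+1}$, or like $\log t$. Since $\lambda<n$, the product of the two tends to zero. This allows an iteration of Campanato type \cite{Cam}, in which the solution is approximated near each ray by a sequence of constant Maxwellians. Section 5 shows that the weight is optimal in $v$.

\subsection{Assumption on the model}
Throughout, the kernel satisfies
\begin{itemize}
\item[\it(A.1)] $B=|u|^{-\lambda}b(\hat u\cdot\sigma)$ with $-1\le\lambda<n$.
\item[\it(A.2)] $b\ge0$ and $0<\|b\|_{L^1(S^{n-1})}<\infty$.
\end{itemize}
Since $\sigma$ and $-\sigma$ give the same collision, we may assume that $b$ is even. We write $Q=Q_+-Q_-$, where
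\[
Q_-(f,g)=f\,\nu(g),\qquad \nu(g)=\|b\|_{L^1(S^{n-1})}\;g*|v|^{-\lambda}.
\]
Any Maxwellian $V$ in the velocity variable satisfies $V'V'_*=VV_*$, hence $Q_\pm(V,V)=V\nu(V)$. With $\langle v\rangle=(1+|v|^2)^{1/2}$, we will often use that
\begin{equation}\label{conv}
\int_{\R^n}|v-v_*|^{-a}\langle v_*\rangle^ke^{-\theta|v_*|^2}dv_*\simeq\langle v\rangle^{-a}\qquad(a<n,\ k\ge0,\ \theta>0).
\end{equation}

\subsection{Notation and spaces}
As in \cite{AG}, let $M_{\alpha,\beta}(x,v)=\exp(-\alpha|x|^2-\beta|v|^2)$. The space $\cM_{\alpha,\beta}$ has the norm $\|f\|_{\alpha,\beta}=\|f/M_{\alpha,\beta}\|_{L^\infty}$, and $f^\#(t,x,v)=f(t,x+tv,v)$. Thus $M^\#=C_0M_{\alpha,\beta}$. The weight in \eqref{main} is denoted by
\[
\cW(t,x,v)=M_{\alpha',\beta'}(x-tv,v).
\]

\noindent\textbf{Definition.} A \emph{distributional solution in the class $\cM_{\alpha',\beta'}$} is a function $f$ such that $\|f^\#(t)\|_{\alpha',\beta'}$ is bounded on compact time intervals and
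\[
f^\#(t)=f^\#(t_0)+\int_{t_0}^tQ^\#(f,f)(s)\,ds\quad\mbox{a.e.}
\]

Our solutions come from uniformly convergent Picard iterations. After choosing a Borel representative of the datum, we may therefore regard all functions as defined everywhere, and all equations as holding along every characteristic. Suprema below are true suprema.

\section{Distributional solutions for hard and moderately soft potentials}

The following lemma is used for all values of $\lambda$.

\begin{Lemma}\label{Ltail}
Let $c,\theta>0$ and $a<n$. Then, as $|v|\to\infty$,
\[
\iint|u|^{-a}\,b(\hat u\cdot\sigma)\,e^{-\theta|v_*|^2}\big(e^{-c|v|^2}+e^{-c|v'|^2}+e^{-c|v'_*|^2}\big)\,d\sigma\,dv_*=o(|v|^{-a}).
\]
\end{Lemma}
\begin{proof}
By \eqref{conv}, the region $|v_*|>r$ contributes at most $Ce^{-\theta r^2/2}\langle v\rangle^{-a}$. For $|v_*|\le r$ we have
\[
|v'|\ge|u|\sqrt{1-(\hat u\cdot\sigma)^2}-r,\qquad|v'_*|\ge|u|\,|\hat u\cdot\sigma|-r.
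\]
By dominated convergence the angular integral tends to zero, uniformly in $|v_*|\le r$. Finally let $r\to\infty$.
\end{proof}

As a function of $v$, the weight $\cW$ lies below a translate of $\exp(-(\alpha't^2+\beta')|v|^2)$. Hence
\begin{equation}\label{disp}
\nu(\cW)\le C(\alpha't^2+\beta')^{(\lambda-n)/2}\qquad\mbox{if }0\le\lambda<n.
\end{equation}
In the next two statements we assume that
\begin{equation}\label{H1}
-1\le\lambda<n-1,\quad0<\alpha'<\alpha,\quad\mbox{and either }0<\beta'<\beta\mbox{ or }\beta'=\beta=0<t_0.
\end{equation}

\begin{Lemma}\label{Ldisp}
Assume \eqref{H1}. Let $\nu_1(t,x,v)\ge0$ be locally integrable in $t$. If $\beta=0$, assume also that $\nu_1\ge c\,t^{\lambda-n}\langle x\rangle^{-\lambda}$ for some $c>0$. Set
\[
E(s,t)=\exp\Big(-\int_s^t\nu_1\Big),\qquad\Pi=Q_+(M,\cW)+Q_+(\cW,M)+Q_-(M,\cW).
\]
\begin{itemize}
\item[\it(i)] There is a constant $k$ such that $\int_{t_0}^tE(s,t)\,\nu(\cW)^\#(s)\,ds\le k$ for all $t\ge t_0$.
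\item[\it(ii)] For every $\delta>0$ the half-line $[t_0,\infty)$ can be divided into finitely many intervals such that, whenever $s_0$ and $t\ge s_0$ lie in the same one,
\[
\int_{s_0}^tE(s,t)\,\Pi^\#(s)\,ds\le\delta\,M_{\alpha',\beta'}.
\]
\end{itemize}
\end{Lemma}
\begin{proof}
With $m=M/\cW$ we have
\begin{equation}\label{Pi}
\Pi=\cW\iint B\,\cW_*\,(m+m'+m'_*)\,d\sigma\,dv_*.
\end{equation}
Along a trajectory, $\cW_*=\exp(-\alpha'|x+su|^2-\beta'|v_*|^2)$.

Suppose that $\beta'>0$. As in \cite{IS}, we use $\int_\R e^{-\alpha'|x+su|^2}ds\le C/|u|$. Since $0\le\lambda+1<n$, this and \eqref{conv} give (i). Moreover $m\le C_0e^{-(\beta-\beta')|v|^2}$, so Lemma \ref{Ltail} with $a=\lambda+1$ gives $r$ such that $\int_\R\Pi^\#ds\le\delta M_{\alpha',\beta'}$ for $|v|\ge r$. For $|v|\le r$ we have
\[
\Pi^\#\le C\nu(\cW)^\#M_{\alpha',\beta'}\le C_r\langle s\rangle^{\max\{\lambda,0\}-n}M_{\alpha',\beta'}.
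\]
This follows from \eqref{disp}; when $\lambda<0$ one first uses $|u|^{-\lambda}e^{-\beta'|v_*|^2/2}\le C_r$. The function of $s$ on the right is integrable, and (ii) follows.

Suppose that $\beta=0$. The change of variables $v_*\mapsto x+su$ gives
\begin{equation}\label{nuinf}
\nu(\cW)^\#\simeq\nu(M)^\#\simeq s^{\lambda-n}\langle x\rangle^{-\lambda}.
\end{equation}
Since $\int_{t_0}^tE\,\nu_1\,ds\le1$, we obtain (i). The same change of variables in \eqref{Pi}, and Lemma \ref{Ltail} with $a=\lambda$, give $\Pi^\#\le\delta\nu_1M_{\alpha',0}$ for $|x|\ge r$, if $r$ is large. For $|x|\le r$ we have $\Pi^\#\le C_rs^{\lambda-n}M_{\alpha',0}$, which is integrable on $[t_0,\infty)$.
\end{proof}

\begin{Theorem}\label{T1}
Assume (A.1), (A.2) and \eqref{H1}, and let $C_0>0$. There are $\epsilon_0,C_*>0$ with the following property. If $f(t_0)\ge0$ and
\[
\epsilon:=\|f^\#(t_0)-C_0M_{\alpha,\beta}\|_{\alpha',\beta'}\le\epsilon_0,
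\]
then \eqref{BE} has a unique global distributional solution in the class $\cM_{\alpha',\beta'}$. It is nonnegative, it satisfies
\[
\|f^\#(t)-C_0M_{\alpha,\beta}\|_{\alpha',\beta'}\le C_*\epsilon\qquad\mbox{for all }t\ge t_0,
\]
and $f^\#(t)$ converges pointwise as $t\to\infty$.
\end{Theorem}
\begin{proof}
Write $f=M+h$. We solve $\frac{d}{dt}h^\#+\nu(M)^\#h^\#=\cN(h)^\#$, where
\[
\cN(h)=Q_+(|M+h|,|M+h|)-Q_+(M,M)-(M+h)\,\nu(h).
\]
We have $\cN(0)=0$. If $|h|,|\tilde h|\le r\cW$ and $|h-\tilde h|\le d\,\cW$, then
\[
|\cN(h)-\cN(\tilde h)|\le d\,\big(\Pi+4r\,\cW\,\nu(\cW)\big).
\]
Apply Lemma \ref{Ldisp} with $\nu_1=\nu(M)^\#$ and $\delta=1/4$, and take $r=1/(16k)$. On each interval of the lemma, with left endpoint $s_0$, the map
\[
h^\#\mapsto E(s_0,t)\,h^\#(s_0)+\int_{s_0}^tE(s,t)\,\cN(h)^\#(s)\,ds
\]
has Lipschitz constant $1/2$ on the ball $\sup_t\|h^\#\|_{\alpha',\beta'}\le r$. If $\|h^\#(s_0)\|_{\alpha',\beta'}\le r/2$, it has a fixed point of norm at most $2\|h^\#(s_0)\|_{\alpha',\beta'}$. If there are $J$ intervals, we obtain a global solution with $C_*=2^J$, provided that $2^J\epsilon_0\le r$.

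This solution satisfies $\frac d{dt}f^\#+\nu(f)^\#f^\#=Q_+^\#(|f|,|f|)$. Hence it is nonnegative and solves \eqref{BE}. The proof of Lemma \ref{Ldisp} shows that $\nu(\cW)^\#$ is integrable in time for each $(x,v)$, so $f^\#(t)$ converges.

Let $\tilde f$ be another solution and $d=\tilde f-f$. On a compact time interval $|f|,|\tilde f|\le C\cW$, and
\[
\tfrac d{dt}d^\#+\nu(f)^\#d^\#=\big(Q_+(\tilde f,d)+Q_+(d,f)-Q_-(\tilde f,d)\big)^\#.
\]
Apply Lemma \ref{Ldisp}(ii) with $(\cW,\cW^{1/2})$ in place of $(M,\cW)$ and with $\nu_1=\nu(f)^\#$. When $\beta=0$ this choice is admissible by \eqref{nuinf}, if $\epsilon_0$ is small. With $\delta$ small we find that $\sup_t\|d^\#\|_{\alpha'/2,\beta'/2}$ vanishes on each interval in turn.
\end{proof}

\noindent\textbf{Remark:} A datum lying between two Maxwellians whose parameters are within $\epsilon$ of $(C_0,\alpha,\beta)$ is within $C\epsilon$ of $M$ in $\cM_{\alpha/2,\beta/2}$. Thus Theorem \ref{T1} covers the data of \cite[Theorem 3.1]{AG}, which correspond to $t_0=1$.

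\section{The linearized problem for very soft potentials}

From now on $n-1\le\lambda<n$ and $0<\alpha'<\alpha$. In this section the velocity variable is called $w$ and the space variable $y$. Set
\[
W(w)=e^{-\alpha'|w|^2/2},\qquad\psi(w)=(1,w,|w|^2),\qquad\mu[\xi]=C_0e^{-\alpha|w|^2+\xi\cdot\psi},
\]
where $\xi\in\R^{n+2}$ is small, and let $\mu_0=\mu[0]$. Taylor's formula gives
\begin{equation}\label{taylor}
|\mu[\xi+\zeta]-\mu[\xi]|\le C|\zeta|W^2,\qquad\big|\mu[\xi+\zeta]-\mu[\xi](1+\zeta\cdot\psi)\big|\le C|\zeta|^2W^2
\end{equation}
for small $\zeta$. Let $X$ be the space of Borel functions $h(w)$ with $\|h\|:=\sup|h|/W<\infty$. For $\mu=\mu[\xi]$ the linearized operator is
\[
Lh=-Q(\mu,h)-Q(h,\mu)=\nu h-Kh,\qquad\nu=\nu(\mu)\simeq\langle w\rangle^{-\lambda}.
\]
The function $\nu$ is smooth, and $\nu^{-1}K$ is bounded on $X$ uniformly in $\xi$. On $L^2(\mu^{-1}dw)$ the operator $L$ is bounded, symmetric and nonnegative, because
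\begin{equation}\label{dirichlet}
\int\phi\,L(\mu\phi)\,dw=\frac14\iiint B\,\mu\mu_*\,(\phi+\phi_*-\phi'-\phi'_*)^2\,d\sigma\,dw_*\,dw.
\end{equation}

\subsection{The collision operator}
The first lemma takes care of kernels $b$ that vanish on a set of positive measure.

\begin{Lemma}\label{Leq}
Let $\phi$ be locally bounded. If $\phi'+\phi'_*=\phi+\phi_*$ a.e.\ on $\{b>0\}$, then $\phi=\zeta\cdot\psi$ a.e.\ for some $\zeta$. If $G\ge0$ is bounded by a Gaussian and $G'G'_*=GG_*$ a.e.\ on $\{b>0\}$, then $G$ is zero or a Maxwellian.
\end{Lemma}
\begin{proof}
For fixed $w+w_*$ and $|u|$, regard $\phi+\phi_*$, or $GG_*$, as a function $\varphi$ of $\hat u\in S^{n-1}$. It satisfies
\[
\|b\|_{L^1}\,\varphi(\hat u)=\int b(\hat u\cdot\sigma)\,\varphi\big(\hat u-2(\hat u\cdot\sigma)\sigma\big)\,d\sigma .
\]
By the Funk--Hecke formula, the operator on the right multiplies spherical harmonics of degree $k$ by $\int b(\hat u\cdot\sigma)P_k(1-2(\hat u\cdot\sigma)^2)\,d\sigma$. Here $P_k$ is the Gegenbauer polynomial with $P_k(1)=1$. For $k\ge1$ we have $|P_k|<1$ except at finitely many points of $[-1,1]$, so $\varphi$ is constant. The identities therefore hold for almost all collisions, and in that case both conclusions are classical \cite{CIP,Vil}.
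\end{proof}

The next lemma is a weighted $L^\infty$ form of the compactness of $K$. For the $L^p$ theory with integrable $b$, see \cite{LS}.

\begin{Lemma}\label{LK}
For each $\delta>0$ there is an integral operator $A$, with kernel $a\in C_c^\infty(\R^{2n})$, such that for all sufficiently small $\xi$ the operator $K-A$ has a kernel $k$ satisfying
\[
\int|k(w,z)|\,V(z)\,dz\le\delta\,\nu(w)V(w)\qquad\mbox{for }V=W,\ W^2\mbox{ and }e^{-3\alpha|w|^2/4}.
\]
\end{Lemma}
\begin{proof}
Put $z_1=(u\cdot\sigma)\sigma$ and $z_2=u-z_1$. Then $w'=w-z_1$, $w'_*=w-z_2$, and Carleman's representation reads
\[
d\sigma\,dw_*=2|z_1|^{2-n}\,\delta_0(z_1\cdot z_2)\,dz_1\,dz_2,
\]
where $\delta_0$ is the Dirac mass. Hence $K$ is an integral operator. It is linear in $B$ and in $\mu$. If these are replaced by $\tilde B$ and by a function of modulus at most $V$, then the modulus of the kernel, applied to $V$, is at most
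\begin{equation}\label{crude}
3V(w)\iint|\tilde B|\,V_*\,d\sigma\,dw_*.
\end{equation}
Since $|\mu-\mu_0|\le C|\xi|V$, it is enough to treat $\xi=0$.

By the identity \eqref{Pi} with $m=\mu_0/V$, and by Lemma \ref{Ltail}, the modulus of the kernel of $K$ applied to $V$ is $o(\nu V)$ as $|w|\to\infty$. We may thus multiply $K$ by a smooth cutoff in $w$, with an error as small as we wish. Next approximate $B$ in $L^1(e^{-\alpha'|u|^2/4}du\,d\sigma)$ by a continuous function of $(|u|,\hat u\cdot\sigma)$ with compact support in $\{|u|>0,\ 0<|\hat u\cdot\sigma|<1\}$. By \eqref{crude} the error is again small, because $w$ is now bounded. After this, $z_1$ and $z_2$ stay in a compact annulus, so the kernel is continuous and compactly supported. Mollifying it gives $a$.
\end{proof}

\begin{Lemma}\label{LF}
For all sufficiently small $\xi$ and all $h\in X$,
\[
\|h\|\le C\|\nu^{-1}Lh\|+C\Big|\int h\,\psi\,dw\Big|.
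\]
\end{Lemma}
\begin{proof}
The operator $\nu^{-1}L$ changes by $O(|\xi|)$ in norm, so we may take $\xi=0$. By Lemma \ref{LK} and the Arzel\`a--Ascoli theorem, $\nu^{-1}L$ is the identity minus a compact operator on $X$. It therefore suffices to show that $Lh=0$ and $\int h\psi\,dw=0$ imply $h=0$.

Take $\delta=1/2$ in Lemma \ref{LK}. Then $h=\sum_{j\ge0}(\nu^{-1}(K-A))^j\nu^{-1}Ah$, and this series shows that $|h|\le Ce^{-3\alpha|w|^2/4}$. Hence $h\in L^2(\mu_0^{-1})$. By \eqref{dirichlet} and Lemma \ref{Leq}, $h=\mu_0\,\zeta\cdot\psi$ a.e., and the moment condition gives $\zeta=0$. Finally $h=\nu^{-1}Kh=0$ everywhere.
\end{proof}

\subsection{Estimates uniform in the mean free path}
Let $N=\lfloor n/2\rfloor+2$. For $\ell>0$ and a function $\varphi(y)$ define
\[
|\varphi|_\ell=\sup_{z\in\R^n}\|\varphi(z+\ell\,\cdot)\|_{H^N(\{|y|<1\})}.
\]
Fix a smooth function $0\le\chi\le1$, equal to $1$ on $\{|y|\le2\}$ and supported in $\{|y|<3\}$. For $\ell'\le\ell$ and $z\in\R^n$ we have, with constants depending only on $n$,
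\begin{gather}
|\varphi_1\varphi_2|_\ell\le C|\varphi_1|_\ell|\varphi_2|_\ell,\qquad\sup|\varphi|+\ell\sup|\nabla\varphi|\le C|\varphi|_\ell,\label{sob1}\\
|\varphi|_{\ell'}\le C|\varphi|_\ell,\qquad\Big|\chi\Big(\frac{\cdot-z}{\ell'}\Big)\big(\varphi-\varphi(z)\big)\Big|_{\ell'}\le C\,\frac{\ell'}{\ell}\,|\varphi|_\ell.\label{sob2}
\end{gather}
Indeed, \eqref{sob1} holds because $N>n/2+1$. For \eqref{sob2} scale to $\ell=1$. For $1\le k\le N$, the Sobolev inequality bounds $\nabla^k\varphi$ in $L^s$ on unit balls, with $s=\max\{2,n/(k-1)\}$. By H\"older's inequality, the $k$-th derivatives of $\varphi(z+\ell'\cdot)$ have local $L^2$ norm at most $C\ell'^{\,k-n/s}|\varphi|_1\le C\ell'|\varphi|_1$.

For functions $g(y,w)$ we put
\[
\|g\|_\infty=\sup_{y,w}\frac{|g(y,w)|}{W(w)},\qquad\|g\|_\ell=\sup_w\frac{|g(\cdot,w)|_\ell}{W(w)}.
\]
Let $R$ be large, let $\one$ be the indicator function of $\{|w|\le R\}$, and set
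\[
L_R=\one L\one,\qquad\nu_R=\inf_{|w|\le R}\nu\simeq R^{-\lambda}.
\]
Given a positive, continuous, nonincreasing function $\omega(\tau)$, let $U(\tau,s)$ be the solution operator of
\begin{equation}\label{lin}
\partial_\tau g+\omega(\tau)\,w\cdot\nabla_yg+L_Rg=0
\end{equation}
on functions that vanish for $|w|>R$. The value of $U(\tau,s)g$ at $y$ depends only on the values of $g$ within distance $R\int_s^\tau\omega$ of $y$. On functions independent of $y$ we have $U(\tau,s)=e^{-(\tau-s)L_R}$.

\begin{Proposition}\label{Plin}
Let $\xi$ be small and $R$ large, and let $g$ and $h$ vanish for $|w|>R$. The following hold with constants independent of $\xi$, $R$, $\omega$, $\ell$ and the times.
\begin{itemize}
\item[\it(i)] If $\ell\ge R\int_s^\tau\omega$, then $\|U(\tau,s)g\|_\ell\le CR^\lambda\|g\|_\ell$. In particular $\|e^{-tL_R}h\|\le CR^\lambda\|h\|$.
\item[\it(ii)] There are functions $g_2$ and $G$, depending linearly on $g$, such that
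\[
U(\tau,s)g=g_2(\tau)+\int_s^\tau U(\tau,s')G(s')\,ds'
\]
and, for every $\ell\ge\omega(\tau)$,
\[
\|g_2(\tau)\|_\infty+\big(\omega(\tau)/\ell\big)^N\|G(\tau)\|_\ell\le Ce^{-\nu_R(\tau-s)/2}\|g\|_\infty.
\]
\item[\it(iii)] For $t\ge1$ there is $\zeta\in\R^{n+2}$, with $|\zeta|\le CR^\lambda\|h\|$, such that
\[
\|e^{-tL_R}h-\mu\,\zeta\cdot\psi\|\le CR^{3\lambda}\big(t^{-1}+W(R)\big)\|h\|.
\]
\end{itemize}
\end{Proposition}
\begin{proof}
Take $A$ from Lemma \ref{LK}, with $\delta\le1/4$ small as required in (ii) and (iii) below. Take $R$ so large that $a$ is supported in $\{|w|,|z|\le R\}$ and $\nu_R\le1$. Let $g^0$ be the solution of $(\partial_\tau+\omega w\cdot\nabla_y+\nu)g^0=0$ with the given datum at time $s$, and let
\[
\cD G(\tau,y,w)=\one\int_s^\tau e^{-\nu(w)(\tau-s')}\,G\Big(s',\,y-w\int_{s'}^\tau\omega,\,w\Big)\,ds'.
\]
Let $\|\cdot\|_E$ denote either $\|\cdot\|_\infty$ or $\|g\|_{(2)}:=\sup_w\|g(\cdot,w)\|_{L^2_y}/W(w)$. Let $\varpi(\tau)$ be a weight with $\varpi(s)=1$ and $0\le\varpi'\le\nu_R\varpi/2$. In the norm $\sup_\tau\varpi\|\cdot\|_E$, the map $G\mapsto\cD(\nu G)$ is bounded by $2$, so $\cD(K-A)$ is bounded by $2\delta\le1/2$. A solution of \eqref{lin} satisfies $g=g^0+\cD(K-A)g+\cD Ag$. Hence
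\begin{equation}\label{duh}
\sup_\tau\varpi\|g\|_E\le C\|g(s)\|_E+C\sup_\tau\varpi\|Ag\|_E.
\end{equation}
Similarly, the solution of $g_3=g^0+\cD(K-A)g_3$ satisfies
\begin{equation}\label{split}
\|g_3(\tau)\|_E\le2e^{-\nu_R(\tau-s)/2}\|g(s)\|_E,\qquad g(\tau)=g_3(\tau)+\int_s^\tau U(\tau,s')Ag_3(s')\,ds'.
\end{equation}

(i) By \eqref{dirichlet}, $U$ is a contraction on $L^2(\mu^{-1}dw\,dy)$. The operator $A$ is bounded from this space to the norm $\|\cdot\|_{(2)}$, and conversely. So \eqref{split} gives $\|Ag(\tau)\|_{(2)}\le C\nu_R^{-1}\|g(s)\|_{(2)}$. Then \eqref{duh} with $\varpi=1$ gives
\[
\|U(\tau,s)g\|_{(2)}\le CR^\lambda\|g\|_{(2)}.
\]
Apply this to the $y$-derivatives, up to order $N$, of $\chi((\cdot-z)/\ell)\,g$. By the finite speed of propagation, the cutoff does not change the solution on $\{|y-z|<\ell\}$. This proves (i).

(ii) Let $J$ be convolution in $y$ with a standard mollifier at scale $\vartheta\,\omega(\tau)$, where $\vartheta\le1$ is to be chosen. We define $g_2$ by
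\[
g_2=g^0+(\cT_1+\cT_2)g_2,\qquad\cT_1=\cD(K-A),\quad\cT_2=\cD A(1-J).
\]
The stated formula then holds with $G=AJg_2$, and the bound on $G$ follows from the bound on $g_2$. It remains to invert $1-\cT_1-\cT_2$ in the norm $\sup_\tau e^{\nu_R(\tau-s)/2}\|\cdot\|_\infty$. We have $\|\cT_1\|\le2\delta$. Also $\|\cT_2\|\le C_1$ with $C_1$ independent of $\delta$ and $\vartheta$, because $\|\nu^{-1}A\|\le\|\nu^{-1}K\|+1$.

To estimate $\cT_2^2$, note that for any function $H$ the quantity $A\cD AH(\tau)$ is the integral over $s'\in(s,\tau)$ of
\[
\Phi(y,w)=\iint a(w,z)\,e^{-\nu(z)t}\,a(z,z_1)\,H(s',y-dz,z_1)\,dz\,dz_1,
\]
where $t=\tau-s'$ and $d=\int_{s'}^\tau\omega\ge t\,\omega(\tau)$. A translation of $y$ by a vector $e$ is compensated by a translation of $z$ by $e/d$. Therefore
\[
\|(1-J)\Phi\|_\infty\le C_\delta\min\{1,\vartheta/t\}\,(1+t)\,e^{-c_\delta t}\,\|H(s')\|_\infty.
\]
Here $c_\delta\ge\nu_R$ is a lower bound for $\nu$ on a ball containing the velocities in the support of $a$, and it does not depend on $R$. It follows that
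\[
\|\cT_2^2\|\le C_\delta\int_0^\infty\min\{1,\vartheta/t\}\,(1+t)\,e^{-c_\delta t/2}\,dt,
\]
which tends to zero with $\vartheta$. Choosing first $\delta$ and then $\vartheta$, we get $\|(\cT_1+\cT_2)^2\|\le1/2$. This proves (ii).

(iii) Let $h_t=e^{-tL_R}h$. By the spectral theorem, $L_Re^{-tL_R}$ has norm at most $C\min\{1,1/t\}$ on $L^2(\mu^{-1}dw)$. Applying $AL_R$ to the formula in \eqref{split}, we find
\[
\|AL_Rh_t\|\le C\Big(e^{-\nu_Rt/2}+\int_0^t\min\Big\{1,\frac1{t-s}\Big\}e^{-\nu_Rs/2}\,ds\Big)\|h\|\le\frac{CR^\lambda\|h\|}{1+\nu_Rt}.
\]
The function $L_Rh_t$ solves \eqref{lin}. So \eqref{duh} with $\varpi=1+\nu_Rt/2$ gives $\|L_Rh_t\|\le CR^{2\lambda}t^{-1}\|h\|$.

Let $\phi=\mu\,\zeta\cdot\psi$ have the same $\psi$-moments as $h_t$. Then $L\phi=0$, $|\zeta|\le CR^\lambda\|h\|$, and $\|(1-\one)\phi\|\le CW(R)|\zeta|$. We apply Lemma \ref{LF} to $\tilde h=h_t-\one\phi$, whose moments are $O(W(R)|\zeta|)$. We have
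\[
L\tilde h=L_Rh_t+L(1-\one)\phi\quad\mbox{for }|w|\le R,\qquad L\tilde h=-(K-A)\tilde h\quad\mbox{for }|w|>R.
\]
Hence $\|\tilde h\|\le C\big(R^\lambda\|L_Rh_t\|+W(R)|\zeta|+\delta\|\tilde h\|\big)$, with $C$ independent of $\delta$. For $\delta$ small the last term is absorbed, and (iii) follows.
\end{proof}

\section{Distributional solutions for very soft potentials}

Set
\[
\kappa=\lambda-n+1\in[0,1),\qquad\Theta(t)=\int_1^ts^{\kappa-1}\,ds.
\]
Thus $\Theta(t)=\log t$ when $\lambda=n-1$, and $\Theta(t)=(t^\kappa-1)/\kappa$ otherwise.

\begin{Theorem}\label{T2}
Assume (A.1) and (A.2) with $n-1\le\lambda<n$. Let $C_0>0$, $0<\alpha'<\alpha$ and $\beta\ge0$, with $t_0>0$ if $\beta=0$. There are $\epsilon_0,C_*>0$ with the following property. If $f(t_0)\ge0$ and
\[
\epsilon:=\|f^\#(t_0)-C_0M_{\alpha,\beta}\|_{\alpha',\beta}\le\epsilon_0,
\]
then \eqref{BE} has a unique global distributional solution in the class $\cM_{\alpha',\beta}$. It is nonnegative and satisfies
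\begin{equation}\label{stab}
\|f^\#(t)-C_0M_{\alpha,\beta}\|_{\alpha',\beta}\le C_*\epsilon\qquad\mbox{for all }t\ge t_0.
\end{equation}
Moreover, there are continuous functions $a_0,a_2:\R^n\to\R$ and $a_1:\R^n\to\R^n$, bounded by $C_*\epsilon$, such that
\[
f_\infty(x,v)=C_0M_{\alpha,\beta}(x,v)\exp\big(a_0(v)+a_1(v)\cdot x+a_2(v)|x|^2\big)
\]
satisfies, for $t\ge\max\{1,t_0\}$,
\begin{equation}\label{asym}
|f^\#(t,x,v)-f_\infty(x,v)|\le\frac{C_*\epsilon}{1+\Theta(t)\,e^{-\beta|v|^2}}\;M_{\alpha'/2,\beta}(x,v).
\end{equation}
\end{Theorem}

\begin{proof}
By \eqref{disp}, the bilinear maps $Q^\#_\pm$ are bounded on $\cM_{\alpha',\beta}$, uniformly on compact time intervals. So \eqref{BE} is an ordinary differential equation in this space. It has a unique local solution, which is continuous in norm and can be continued as long as the norm is bounded. The solution is nonnegative, as in the proof of Theorem \ref{T1}. By Gronwall's lemma, for every $t_1\ge\max\{2,t_0\}$ and for $\epsilon$ small, it exists on $[t_0,t_1]$ and stays within $\epsilon_2:=C(t_1)\epsilon$ of $M^\#$.

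We may assume $\epsilon>0$. Put $\epsilon_1=C_*\epsilon\le1$. We suppose that \eqref{stab} holds on $[t_1,\bar t]$, and prove that it then holds with $\epsilon_1/2$. This gives global existence and \eqref{stab}. We use the exponents
\[
\gamma=\frac{1-\kappa}8,\qquad p=1+\gamma,\qquad q=2N+1,\qquad\eta=\frac{\gamma}{4(q+2)}.
\]
The parameters are chosen in this order: a large number $\tau_*$, then $t_1$ large, then $C_*$ large, then $\epsilon_0$ small. Constants denoted by $C$ do not depend on these choices, on $\bar t$, or on the point $y_0$ below.

\medskip
\noindent\emph{Step 1. Change of variables.}
Let $y=x/t$ and $w=tv-x$, so that $v=y+w/t$. Write
\[
f(t,x,v)=\rho(v)\,F(t,y,w),\qquad\rho(v)=e^{-\beta|v|^2}.
\]
The map $v\mapsto w$ is a similarity, and $\rho'\rho'_*=\rho\rho_*$. Hence
\begin{equation}\label{Feq}
\partial_tF+t^{-2}\,w\cdot\nabla_yF=t^{\kappa-1}\,\cQ(F,F),
\end{equation}
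where $\cQ$ is the collision operator in $w$ with kernel $B\,\rho(y+w_*/t)$. Note that $\cQ(\mu,\mu)=0$ for every Maxwellian $\mu(w)$. The function $M$ corresponds to $\mu_0$, and our hypothesis reads
\begin{equation}\label{boot}
|F-\mu_0|\le\epsilon_1W^2\quad\mbox{on }[t_1,\bar t],\qquad|F(t_1)-\mu_0|\le\epsilon_2W^2.
\end{equation}
Since $\rho$ is Lipschitz, \eqref{conv} gives $\cQ(F,F)=\rho(y)Q(F,F)+\mathcal E$ with
\begin{equation}\label{err}
|Q(F,F)|+t\,|\mathcal E|\le C\,V\,\sup_w\frac{|F-\mu_0|}{V}\qquad\mbox{for }V=W\mbox{ and }V=W^2.
\end{equation}

\medskip
\noindent\emph{Step 2. Rays that have had few collisions.}
We claim that, for $t\in[t_1,\bar t]$,
\begin{equation}\label{early}
\|F(t,y_0,\cdot)-\mu_0\|\le\epsilon_1\tau_*^{-q-2}\qquad\mbox{whenever }\rho(y_0)\Theta(t)\le2\tau_*.
\end{equation}
For $r\ge1$, let $Y(t)$ be the supremum of $\|F(s,y,\cdot)-\mu_0\|$ over $t_1\le s\le t$ and $|y-y_0|\le r/s$. Backward characteristics with $|w|\le r$ stay in this set, and in it $\rho(y)\le\rho(y_0)+Cr/s$. For $|w|>r$ we use \eqref{boot}. By \eqref{err},
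\[
Y(t)\le\epsilon_2+\epsilon_1W(r)+C\int_{t_1}^ts^{\kappa-1}\Big(\rho(y_0)+\frac rs\Big)Y(s)\,ds.
\]
Hence $Y(t)\le(\epsilon_2+\epsilon_1W(r))\exp(C\tau_*+Cr\,t_1^{\kappa-1})$. Choose $r$ large in terms of $\tau_*$, then $t_1$ so that $r\,t_1^{\kappa-1}\le1$, and then $C_*$ large. This gives \eqref{early}.

\medskip
\noindent\emph{Step 3. The scales attached to a ray.}
Fix $y_0$, and let $\rho_0=\rho(y_0)\le1$. We use the collision time $\tau=\rho_0\Theta(t)$ and put $\bar\tau=\rho_0\Theta(\bar t)$. Equation \eqref{Feq} becomes
\begin{equation}\label{Ftau}
\partial_\tau F+\omega(\tau)\,w\cdot\nabla_yF=Q_m(F,F),\qquad\omega=\frac{t^{-1-\kappa}}{\rho_0},\quad m=\frac{\rho(y+w_*/t)}{\rho_0},
\end{equation}
where $Q_m$ denotes the collision operator with kernel $Bm$.

We have $(2+4\gamma)\kappa<1+\kappa$; this is where $\lambda<n$ is decisive. So, if $t_1$ is large, then for $t\ge t_1$
\[
-\frac{d\log\omega}{d\log\tau}=(1+\kappa)\,\Theta\,t^{-\kappa}\ge2+4\gamma,\qquad\Theta^{2+4\gamma}\le t^{1+\kappa}.
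\]
Define
\[
\ell(\tau)=\omega(\tau)\,\tau^{1+2\gamma}=t^{-1-\kappa}\,\Theta\,\tau^{2\gamma}.
\]
Since $\rho_0=\tau/\Theta$ and $\tau\le\Theta$, the two inequalities above give
\begin{equation}\label{scales}
\ell(\tau)\,\tau^{1+2\gamma}\mbox{ is nonincreasing},\qquad\frac{\tau^{2\gamma}}{t}\le\ell(\tau)\le\rho_0\,\tau^{-1-2\gamma}.
\end{equation}
Set
\[
\tau_0=\max\{\tau_*,\rho_0\Theta(t_1)\},\quad\tau_{j+1}=\tau_j^{1+\eta},\quad\ell_j=\ell(\tau_j),\quad\chi_j=\chi\Big(\frac{y-y_0}{\ell_j}\Big).
\]
For $\tau_*$ large we have $\tau_{j+1}\ge2\tau_j$ and $3\ell_{j+1}\le\ell_j$. All derivatives of $\rho$ are bounded, so \eqref{scales} and \eqref{sob2} give
\begin{equation}\label{mult}
|\chi_j(m-1)|_{\ell(\tau)}\le C\langle w_*\rangle\,\ell_j/\rho_0\le C\langle w_*\rangle\,\tau_j^{-p}\qquad\mbox{for }\tau\ge\tau_j.
\end{equation}
Finally, we introduce a norm that measures a regular part and a much smaller rough part:
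\[
[g]_j=\inf\big\{\|g_1\|_{\ell_j}+\tau_j^q\,\|g_2\|_\infty:\ g=g_1+g_2\big\}.
\]

\medskip
\noindent\emph{Step 4. The iteration.}
We claim that for each $j$ with $\tau_j\le\bar\tau$ there is a Maxwellian $\mu_j=\mu[\xi_j]$, with $\xi_0=0$ and $|\xi_j-\xi_{j-1}|\le\epsilon_1/\tau_j$ for $j\ge1$, such that
\begin{gather}
\big[\chi_j\,(F(\tau_j)-\mu_j)\big]_j\le\epsilon_1\tau_j^{-p},\label{ind}\\
\|F(\tau,y,\cdot)-\mu_j\|\le\frac{\epsilon_1}{\tau_{j+1}}\qquad\mbox{for }|y-y_0|\le\ell_j,\quad\tau_j\le\tau\le\min\{\tau_{j+1},\bar\tau\}.\label{cone}
\end{gather}

We first check \eqref{ind} for $j=0$. If $\tau_0=\tau_*$, it follows from \eqref{early}, because $\rho\le2\rho_0$ on the support of $\chi_0$ by \eqref{scales}. Otherwise $\tau_0$ corresponds to $t=t_1$, and it suffices that $\epsilon_2\le\epsilon_1\Theta(t_1)^{-q-2}$. This holds for $C_*$ large.

Now assume \eqref{ind} for some $j$. Write
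\[
T=\tau_j,\qquad T'=\tau_{j+1},\qquad I=[T,\min\{T',\bar\tau\}],\qquad d=\epsilon_1T^{-p}.
\]
Since $|\xi_j|\le\epsilon_1$, Section 3 applies with $\mu=\mu_j$. We define $R$ by $W(R)=T^{-q-4}$, so that $R\simeq\sqrt{\log T}$. The letter $\Lambda$ will denote any factor bounded by $C(\log T)^C$. For $\tau_*$ large, such a factor is smaller than any of the finitely many positive powers of $T$ that occur below.

Let $g=F-\mu_j$. By \eqref{boot} and \eqref{taylor}, $|g|\le C\epsilon_1W^2$. Therefore
\begin{equation}\label{tail}
\|(1-\one)g\|_\infty\le C\epsilon_1T^{-q-4}.
\end{equation}

\smallskip
\emph{(a) A localized equation.} Put $m_1=\chi_j(m-1)$ and
\[
\cN(g)=Q_{m_1}(\mu_j,g)+Q_{m_1}(g,\mu_j)+Q_{1+m_1}(g,g).
\]
For $|y-y_0|\le2\ell_j$ we have $Q_m(F,F)=-Lg+\cN(g)$. In this region $\one g$ is therefore a solution of
\begin{equation}\label{loc}
\partial_\tau\bar g+\omega\,w\cdot\nabla_y\bar g+L_R\bar g=\one\cN(\bar g)+S,
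\end{equation}
where $S=\one\big(\cN(g)-\cN(\one g)-L(1-\one)g\big)$ is regarded as a given function. By \eqref{tail}, $\|S\|_\infty\le C\epsilon_1T^{-q-4}$. We solve \eqref{loc} on $I\times\R^{2n}$ with $\bar g(T)=\one\chi_j\,g(T)$, in the Banach space with norm
\[
\tn{G}=\inf\Big\{\sup_I\|G_1(\tau)\|_{\ell(\tau)}+T^q\sup_I\|G_2(\tau)\|_\infty:\ G=G_1+G_2\Big\}.
\]

We need a bilinear and a linear estimate. By \eqref{sob1}, \eqref{mult}, \eqref{conv} and the identity $W'W'_*=WW_*$, the operators $Q_{m_1}$ and $Q_{1+m_1}$ are bounded bilinear maps for both $\|\cdot\|_{\ell(\tau)}$ and $\|\cdot\|_\infty$. Their norms are at most $CT^{-p}$ and $C$, respectively. We assign to the rough part every product that contains a rough factor. This gives
\begin{equation}\label{bil}
\tn{\cN(G)-\cN(\tilde G)}\le C\big(T^{-p}+\tn G+\tn{\tilde G}\big)\,\tn{G-\tilde G}.
\end{equation}

For $s\le\tau$ in $I$ we have
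\begin{equation}\label{speed}
R\int_s^\tau\omega\le RT'\omega(s)\le\ell(s),\qquad1\le\frac{\ell(s)}{\omega(s)}\le T^2,
\end{equation}
because $\eta<\gamma\le1/8$. Proposition \ref{Plin}(i) and \eqref{sob2} then give, for any $H$ vanishing for $|w|>R$,
\begin{equation}\label{reg}
\|U(\tau,s)H\|_{\ell(\tau)}\le C\|U(\tau,s)H\|_{\ell(s)}\le\Lambda\|H\|_{\ell(s)}.
\end{equation}
Combining this with Proposition \ref{Plin}(ii), and using $2N=q-1$, we can also write $U(\tau,s)H=H_1+H_2$ with
\begin{equation}\label{rough}
\|H_1\|_{\ell(\tau)}\le\Lambda T^{q-1}\|H\|_\infty,\qquad\|H_2\|_\infty\le Ce^{-\nu_R(\tau-s)/2}\|H\|_\infty.
\end{equation}
Consequently
\[
\tn{U(\cdot,T)H}\le\Lambda[H]_j,\qquad\Big|\!\Big|\!\Big|\int_T^{\tau}U(\tau,s)G(s)\,ds\Big|\!\Big|\!\Big|\le\Lambda T'\,\tn G.
\]

Now $T'T^{-p}=T^{\eta-\gamma}$ is a negative power of $T$, and $T'\tn S\le CT^{\eta-\gamma}d$. By \eqref{ind} and \eqref{bil}, the Duhamel map of \eqref{loc} is a contraction on a ball of radius $\Lambda d$. Its fixed point satisfies
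\begin{equation}\label{fix}
\tn{\bar g}\le\Lambda d,\qquad\tn{\bar g-U(\cdot,T)\bar g(T)}\le\Lambda T^{\eta-\gamma}d.
\end{equation}
The bounded functions $\bar g$ and $\one g$ solve the same equation, with the same datum, for $|y-y_0|\le2\ell_j$. Both vanish for $|w|>R$. Gronwall's lemma in the cone $|y-y_0|\le2\ell_j-R\int_T^\tau\omega$, together with \eqref{speed}, shows that
\begin{equation}\label{agree}
\bar g=\one g\qquad\mbox{for }\tau\in I,\ |y-y_0|\le\ell_j.
\end{equation}
Since $\Lambda d\le\epsilon_1/T'$, estimate \eqref{cone} follows from \eqref{tail}, \eqref{fix} and \eqref{agree}.

\smallskip
\emph{(b) The next Maxwellian.} Suppose that $T'\le\bar\tau$. Decompose $\bar g(T)=g_1+g_2$ with $\|g_1\|_{\ell_j}+T^q\|g_2\|_\infty\le2d$, both parts vanishing for $|w|>R$. Let
\[
\tilde g(\tau)=U(\tau,T)g_1,\qquad h(\tau)=\tilde g(\tau,y_0,\cdot).
\]
By \eqref{reg}, $\|\tilde g(\tau)\|_{\ell_j}\le\Lambda d$ on $I$. The function $h$ solves $\partial_\tau h+L_Rh=-\omega\,w\cdot\nabla_y\tilde g(\tau,y_0,\cdot)$. By \eqref{sob1}, the right side has norm at most
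\[
\Lambda d\,\omega(T)/\ell_j=\Lambda T^{-1-2\gamma}d.
\]
Duhamel's formula and Proposition \ref{Plin}(i), (iii) give $\zeta$ with $|\zeta|\le\Lambda d\le\epsilon_1/T'$ and
\[
\|h(T')-\mu_j\,\zeta\cdot\psi\|\le\Lambda\big(T^{\eta-2\gamma}+T^{-1}\big)d.
\]
We set $\xi_{j+1}=\xi_j+\zeta$. By \eqref{taylor}, and since $d\le T^{-1}$,
\begin{equation}\label{center}
\|\mu_j+h(T')-\mu_{j+1}\|\le\Lambda T^{\eta-2\gamma}d.
\end{equation}

\smallskip
\emph{(c) The improvement.} By \eqref{agree}, at time $T'$ and on the support of $\chi_{j+1}$,
\[
F-\mu_{j+1}=(1-\one)g+\big(\bar g-U(T',T)\bar g(T)\big)+U(T',T)g_2+(\tilde g-h)+(\mu_j+h-\mu_{j+1}).
\]
We multiply by $\chi_{j+1}$ and estimate the five terms in the norm $[\,\cdot\,]_{j+1}$. In this norm the weight of the rough part is $T^{q\eta}\,T^q$. Using in turn \eqref{tail}, \eqref{fix}, \eqref{rough}, \eqref{sob2} with \eqref{scales}, and \eqref{center}, we obtain the bounds
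\begin{gather*}
CT^{q\eta+p-4}d,\qquad\Lambda T^{(q+1)\eta-\gamma}d,\qquad\big(\Lambda T^{-1}+CT^{q\eta}e^{-\nu_RT/2}\big)d,\\
\Lambda\frac{\ell_{j+1}}{\ell_j}\,d\le\Lambda T^{-\eta(1+2\gamma)}d,\qquad\Lambda T^{\eta-2\gamma}d.
\end{gather*}
By the choice of $\eta$, each of them is at most $\Lambda T^{-\eta(1+2\gamma)}d$. For $\tau_*$ large their sum is at most
\[
T^{-\eta(1+\gamma)}d=\epsilon_1\tau_{j+1}^{-p}.
\]
This is \eqref{ind} for $j+1$, and the claim is proved.

\medskip
\noindent\emph{Step 5. Recovery of the full weight.}
We have $|\xi_j|\le\epsilon_1/\tau_*$ for all $j$. So \eqref{early}, \eqref{cone} and \eqref{taylor} give $\|F(t,y_0,\cdot)-\mu_0\|\le C\epsilon_1/\tau_*$ for $t\in[t_1,\bar t]$. Here $y_0$ is arbitrary.

Now let $g=F-\mu_0$, and take $\nu$, $K$ and $A$ at $\xi=0$, with $\delta=1/4$ in Lemma \ref{LK}. Then
\[
\big(\partial_t+t^{-2}w\cdot\nabla_y+t^{\kappa-1}\rho(y)\nu\big)g=t^{\kappa-1}\rho(y)\big[(K-A)g+Ag+Q(g,g)\big]+t^{\kappa-1}\mathcal E.
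\]
Since $a$ has compact support, the bracket is at most $\epsilon_1\big(\frac14+C/\tau_*+C\epsilon_1\big)\nu W^2$ in modulus. By \eqref{err}, $|\mathcal E|\le C\epsilon_1t^{-1}W^2$. Integration along characteristics gives
\[
\frac{|g|}{W^2}\le\epsilon_2+\epsilon_1\Big(\frac14+\frac C{\tau_*}+C\epsilon_1+Ct_1^{\kappa-1}\Big)\le\frac{\epsilon_1}2
\]
for our choice of parameters. Thus the solution is global and \eqref{stab} holds.

\medskip
\noindent\emph{Step 6. Large time behavior.}
Step 4 now applies for all $j$. The sequence $\xi_j$ has a limit $\xi(y_0)$, and $|\xi_j-\xi(y_0)|\le2\epsilon_1/\tau_{j+1}$. By \eqref{cone},
\begin{equation}\label{limit}
\|F(\tau,y,\cdot)-\mu[\xi(y_0)]\|\le C\epsilon_1/\tau\qquad\mbox{for }\tau\ge\tau_0,\ |y-y_0|\le\ell(\tau).
\end{equation}
For such $y$ and large $\tau$ we have $\rho(y)\ge\rho_0/2$. Applying \eqref{limit} also with base point $y$, we get $\|\mu[\xi(y)]-\mu[\xi(y_0)]\|\le C\epsilon_1/\tau$. Hence $\xi$ is continuous.

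Define $f_\infty(x,v)=\rho(v)\,\mu[\xi(v)](-x)$, which has the stated form. We have
\[
f^\#(t,x,v)=\rho(v)\,F(t,v+x/t,-x).
\]
Take $y_0=v$ and $\tau\ge\tau_0$. If $|x|\le\tau^{2\gamma}$, then $|x|/t\le\ell(\tau)$ by \eqref{scales}, and \eqref{asym} follows from \eqref{limit}. If $|x|>\tau^{2\gamma}$, then $W(x)\le C/\tau$, and \eqref{asym} follows from \eqref{boot} and \eqref{taylor}. For the remaining times $\rho(v)\Theta(t)\le\max\{\tau_*,\Theta(t_1)\}$, and \eqref{asym} follows from \eqref{stab}. In each case we enlarge $C_*$ if necessary.
\end{proof}

\noindent\textbf{Remark:} Theorem \ref{T2} applies to the data of \cite[Theorem 3.1]{AG} whose two barriers have velocity exponent $\beta$, and in particular to all their data of infinite mass. The behavior at infinity differs from that in \cite{BGGL}, where the scattering states fill a neighborhood of $M^\#$. Here they are Gaussian in $x$ for each $v$, and continuous even if the datum is not. This is the Boltzmann analogue of the thermalization found for the Landau equation in \cite{CL,Li}.

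\section{Optimality of the weight}

If $\beta'<\beta$, a perturbation that is small in $\cM_{\alpha',\beta'}$ can dominate $M$ at large velocities. When $\lambda\ge n-1$ it must then thermalize, and its entropy can force a temperature that is incompatible with the weight.

\begin{Theorem}\label{T3}
Assume (A.1) and (A.2) with $n-1\le\lambda<n$. Let $C_0>0$, $0<\alpha'<\alpha$ and $0<\beta'<\beta$. For all $\epsilon,C_*>0$ there is a datum with
\[
0\le f^\#(t_0)-C_0M_{\alpha,\beta}\le\epsilon\,M_{\alpha',\beta'}
\]
for which no global distributional solution satisfies $0\le f^\#(t)\le C_*M_{\alpha',\beta'}$ for all $t\ge t_0$.
\end{Theorem}
\begin{proof}
Let $c_0=\frac n2\log(2\pi e/\alpha')$. Choose $r$ so that the ball of radius $r$ has volume greater than $e^{c_0}$. Set
\[
G_0=\epsilon\,e^{-\alpha'r^2-9\beta'}\,\one_{\{|w|\le r\}},\qquad\varrho_0=\int G_0\,dw,
\]
and define the convex functional
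\[
\Psi(G)=\int(G\log G-c_1G)\,dw+\varrho_0,\qquad c_1=\log\varrho_0+1-c_0.
\]
By the choice of $r$, we have $\Psi(G_0)=:-3c<0$. On the other hand, a Maxwellian $G$ of mass $\varrho$ that is bounded by a multiple of $e^{-\alpha'|w|^2/2}$ satisfies $\int G\log G\ge\varrho\log\varrho-c_0\varrho$. Since $\varrho\log\varrho\ge\varrho\log\varrho_0+\varrho-\varrho_0$, we get
\begin{equation}\label{Psi}
\Psi(G)\ge0\quad\mbox{for all such Maxwellians and for }G=0.
\end{equation}

Take $v_0$ with $|v_0|=V$ large. Let $\rho_1=e^{-\beta'V^2}$, $Z=\{|v-v_0|\le4/V\}$, and
\[
f^\#(t_0,x,v)=C_0M_{\alpha,\beta}(x,v)+\rho_1\,G_0(x)\,\one_Z(v).
\]
On $Z$ we have $\big||v|^2-V^2\big|\le9$, so this datum satisfies the required inequalities. Suppose that there is a global solution with $0\le f\le C_*\cW$. Below, constants do not depend on $V$.

For $v\in Z$ we split the integral defining $\nu(\cW)$ at $|u|=1$. As in Lemma \ref{Ldisp}, we find
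\[
\int_{t_0}^{V^2}\nu(\cW)^\#\,ds\le C\int_{|u|\ge1}|u|^{-\lambda-1}e^{-\beta'|v_*|^2}dv_*+CV^2e^{-\beta'(V-2)^2},
\]
which tends to zero as $V\to\infty$. Also $M^\#=o(\rho_1)$ on $Z$, because $\beta'<\beta$. Hence
\begin{equation}\label{frozen}
f^\#(V^2,x,v)=\rho_1\big(G_0(x)+o(1)\big)\qquad\mbox{uniformly for }x\in\R^n,\ v\in Z.
\end{equation}

Write $f=\rho_1G(t,y,w)$, with $y=x/t$ and $w=tv-x$. Then
\[
\partial_tG+t^{-2}\,w\cdot\nabla_yG=\rho_1\,t^{\kappa-1}\,Q(G,G).
\]
For $t\ge V^2$ and $|y-v_0|\le2/V$, the bound $f\le C_*\cW$ gives $G\le Ce^{-\alpha'|w|^2/2}$. Together with \eqref{frozen}, this shows that $\Psi(G(V^2,y,\cdot))\to-3c$ as $V\to\infty$, uniformly for these $y$.

Let $\zeta(y)\ge0$ be smooth and supported in $\{|y-v_0|\le2/V\}$, with $\int\zeta=1$ and $\int|\nabla\zeta|\le CV$. On compact time intervals $f$ is bounded below by a positive multiple of $M$, since $\nu(f)$ is bounded by \eqref{disp}. So we may multiply the equation by $\zeta\,(1+\log G-c_1)$ and integrate. We obtain
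\[
\frac d{dt}\int\zeta\,\Psi(G)\,dy+\rho_1t^{\kappa-1}\int\zeta\,D(G)\,dy\le CVt^{-2},
\]
where
\[
D(G)=\frac14\iiint B\,(G'G'_*-GG_*)\log\frac{G'G'_*}{GG_*}\,d\sigma\,dw_*\,dw\ge0.
\]
The integral of the right side over $[V^2,\infty)$ is $C/V$. Fix $V$ so large that $\int\zeta\,\Psi(G)\,dy\le-2c$ for all $t\ge V^2$.

The functional $\Psi(G)$ is bounded on the support of $\zeta$, and $\int^\infty t^{\kappa-1}dt=\infty$. So there are times $t_k$ with $\int\zeta\,D(G(t_k))\,dy\to0$. At each of these times the set $\{y:\Psi(G)\le-c\}$ has $\zeta\,dy$-measure bounded below. We can therefore pick $y_k$ such that $G_k=G(t_k,y_k,\cdot)$ satisfies
\[
\Psi(G_k)\le-c,\qquad D(G_k)\to0,\qquad0\le G_k\le Ce^{-\alpha'|w|^2/2}.
\]
Let $G_\infty$ be a weak-$*$ limit of a subsequence. By convexity, $\Psi(G_\infty)\le-c$. Since the $G_k$ are uniformly bounded,
\[
\iiint B\,(G_k'G'_{k*}-G_kG_{k*})^2\,d\sigma\,dw_*\,dw\le C\,D(G_k)\to0.
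\]
Tensor products pass to weak-$*$ limits, and the collision map preserves measure. Hence $G_\infty'G'_{\infty*}=G_\infty G_{\infty*}$ a.e.\ on $\{b>0\}$. By Lemma \ref{Leq}, $G_\infty$ is zero or a Maxwellian. This contradicts \eqref{Psi}.
\end{proof}

\noindent\textbf{Remark:} The data in Theorem \ref{T3} lie between $C_0M_{\alpha,\beta}$ and $(C_0+\epsilon)M_{\alpha',\beta'}$, and these two Maxwellians can be arbitrarily close. So Theorem 3.1 of \cite{AG}, with the time-uniform barriers produced by its proof, does not extend to any $\lambda\ge n-1$ when the two velocity exponents are allowed to differ. Taking $C_0$ small shows that the near vacuum estimate of \cite[Theorem 2.3]{AG} does not extend either.

\medskip
\noindent\textbf{Remark:} Theorem \ref{T3} excludes the uniform bound, not global existence, and we leave global existence for general small data open. For $\lambda>n-1$ this question is equivalent to the one for large data. Indeed, if $f$ solves \eqref{BE} with $t_0=0$, then so does $f_s=s^\kappa f(st,x,v/s)$, and $\|f_s(0)\|_{\alpha,\beta}\le s^\kappa\|f(0)\|_{\alpha,\beta}$ for $0<s\le1$.

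\end{document}
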